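# Exact counts of essential surfaces in 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunfield, Garoufalidis and Rubinstein proved that the number of closed essential surfaces of given Euler characteristic in an atoroidal acylindrical 3-manifold is eventually quasi-polynomial, provided none of these surfaces is nonorientable. We remove that proviso, allow surfaces with boundary, and show that the quasi-polynomial has no exceptional values. When only closed surfaces are counted, the manifold may also contain essential annuli. In this generality the nonorientable surfaces cannot be left out: we give a manifold whose closed orientable essential surfaces have a non-rational generating function. The proofs combine Tollefson's least-weight normal surfaces with a divisibility test in a finite cover.

## 1. Introduction

A hyperbolic 3-manifold may contain infinitely many isotopy classes of essential surfaces, but only finitely many have any given Euler characteristic. One would like a formula for their number. Here surfaces are embedded and may be disconnected; definitions are in Section 2.

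Dunfield, Garoufalidis and Rubinstein [DGR] found the shape of such a formula for closed surfaces. For instance, they showed that the exterior of the Conway knot has
$$\tfrac23n^3+\tfrac94n^2+\tfrac73n+\tfrac{7+(-1)^n}{8}$$
closed essential surfaces with $\chi=-2n$. This is a *quasi-polynomial*: for some $L$, it is a polynomial on each residue class modulo $L$. Their main theorem [DGR, Theorem 1.3] concerns compact orientable irreducible $\partial$-irreducible atoroidal acylindrical manifolds with no closed nonorientable essential surface. For these, the count of closed essential surfaces agrees with a quasi-polynomial for all but finitely many $n$.

That theorem does not count Seifert surfaces or checkerboard surfaces, and it says nothing about manifolds with closed one-sided essential surfaces. Both extensions are left open at the end of [DGR, §4]. We carry out both.

### 1.1 Main results

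For a union $R$ of components of $\partial M$, let $\mathcal E(M,R)$ be the set of isotopy classes of essential surfaces $F\subset M$, orientable or not, with $\partial F\subset R$. Thus $R=\emptyset$ gives the closed surfaces and $R=\partial M$ gives all of them. Let $b_{M,R}(n)$ be the number of these classes with $\chi=-n$.

**Theorem 1.1.** *Let $M$ be a compact connected orientable irreducible $\partial$-irreducible atoroidal 3-manifold, and let $R$ be a union of components of $\partial M$. If $R\neq\emptyset$, assume that $M$ is acylindrical. Then there is a quasi-polynomial that equals $b_{M,R}(n)$ for every $n\ge1$. Consequently*
$$\sum_{n\ge1}b_{M,R}(n)\,x^n=\frac{P(x)}{Q(x)},$$
*where $Q$ is a product of cyclotomic polynomials and $\deg P\le\deg Q$.*

In particular, the theorem applies to the set of all essential surfaces in any orientable finite-volume hyperbolic 3-manifold. The absence of exceptional values strengthens [DGR, Theorem 1.3] even under its original hypotheses.

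Theorem 1.1 comes from a description of the surfaces themselves. An *open cone* in a rational vector space is a nonempty set, missing the origin, defined by finitely many strict homogeneous rational linear inequalities. Call a set of isotopy classes *conical* if it is in bijection with a finite disjoint union $\bigsqcup_i(K_i\cap\Lambda_i)$ such that:

- $\Lambda_i$ is a lattice and $K_i$ is an open cone in $\Lambda_i\otimes\mathbb R$;
- on $K_i\cap\Lambda_i$, Euler characteristic is given by a linear function $\chi_i$.

**Theorem 1.2.** *For $(M,R)$ as in Theorem 1.1, the set $\mathcal E(M,R)$ is conical.*

Our methods also say something about orientable surfaces alone.

**Corollary 1.3.** *Let $(M,R)$ be as in Theorem 1.1.*

*(a) If $\mathcal E(M,R)\ne\emptyset$, then $\sum_{k\le n}b_{M,R}(k)\sim cn^d$ for some $c>0$ and some integer $d\geq1$. For large $n$, the corresponding count of orientable surfaces lies between two positive multiples of $n^d$.*

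*(b) If $H_2(\partial M;\mathbb Q)\to H_2(M;\mathbb Q)$ is onto, then the number of closed orientable essential surfaces with $\chi=-n$ is a quasi-polynomial for all $n\ge1$.*

Part (b) covers every atoroidal irreducible rational homology sphere. The homological criterion in [DGR] has $\mathbb F_2$ in place of $\mathbb Q$. The authors of [DGR] suspected that orientable surfaces alone can have an irregular count, and we confirm this for atoroidal manifolds.

**Theorem 1.4.** *There is a compact orientable irreducible $\partial$-irreducible atoroidal 3-manifold $X$ for which the generating function counting closed orientable essential surfaces by Euler characteristic is not rational.*

Theorem 1.1 applies to $(X,\emptyset)$, so rationality returns when the nonorientable surfaces are added. The manifold $X$ contains essential annuli. We do not know an acylindrical example.

### 1.2 Earlier work and context

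Floyd and Oertel [FO, Oe1] organized the two-sided essential surfaces into finitely many branched surfaces. Tollefson [To] described the isotopies among their least-weight normal representatives. His theory, as reformulated in [DGR, §3], is our main input. It already allows orientable surfaces with boundary.

Since [DGR], Ellefsen [El] has computed the dimensions of the measured lamination spaces from the same quotient cones that we use. This identifies the growth exponent under the hypotheses of [DGR]. Lee [Le1, Le2] has studied counts of connected surfaces. Purcell and Tsvietkova [PT], and Lackenby and Tsvietkova [LT], give upper bounds that allow surfaces with boundary and are polynomial in the size of the manifold when $\chi$ is fixed. These are bounds rather than formulas.

### 1.3 The key ideas behind Theorem 1.1

As pointed out in [DGR], there are two obstacles. The double of a least-weight one-sided surface need not have least weight. Also, orientability is hard to read from normal coordinates.

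We avoid both by replacing each surface $F$ with the frontier $2F$ of its regular neighborhood. This surface is *even*, meaning null-homologous mod 2. Evenness is a congruence condition, and it implies orientability.

In Section 3 we show that the even surfaces fill out all the lattice points of finitely many open cones. This is what eliminates exceptional values. It then remains to decide which even surfaces are doubles. In the mod 2 homology cover, this turns into divisibility by 2 in a lattice. To use that test we need least-weight surfaces to lift to least-weight surfaces, which is proved in Section 4.

Doubling is injective except over semi-fibers, which we count with the Thurston norm. Section 5 assembles these pieces, and Section 6 proves Theorem 1.4.

## 2. Background and conventions

### 2.1 Surfaces

All 3-manifolds are compact, connected, orientable, irreducible and $\partial$-irreducible. Finite covers inherit these properties [MSY]. Surfaces are compact, nonempty and properly embedded. We write $F\simeq G$ for ambient isotopy, which may move $\partial M$.

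We call an orientable surface *incompressible* if it has no compressing disk, no $\partial$-compressing disk, and no sphere or disk component. By the loop theorem, an orientable surface has this property exactly when its preimage in a finite cover does. It is *essential* if, in addition, no component is parallel to a component of $\partial M$. An arbitrary surface $F$ is *essential* if the frontier $2F$ of its regular neighborhood $N(F)$ is essential. This agrees with [DGR]. For orientable $F$, we write $mF$ for $m$ parallel copies.

A manifold is *atoroidal*, respectively *acylindrical*, if it has no essential torus, respectively annulus. Under the hypotheses of Theorem 1.1, every component of a surface in $\mathcal E(M,R)$ has $\chi<0$.

The *regions* of an orientable surface $H$ are the components of $M$ cut along $H$. When we call a region an $I$-bundle, we require its $\partial I$-bundle to be the part of its boundary coming from $H$.

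A surface $H$ is *even* if its class $[H]\in H_2(M,\partial M;\mathbb F_2)\cong H^1(M;\mathbb F_2)$ is zero. Equivalently, $H$ divides $M$ into two submanifolds, its *color classes*, with one on each side of every component. Even surfaces are orientable, and $2F$ is always even.

### 2.2 Products and $I$-bundles

A *product region* between transverse surfaces $F$ and $G$ is an embedded copy of $\Sigma\times I$, with $\Sigma$ connected, in which the fibers over a compact 1-submanifold $\delta\subset\partial\Sigma$ are collapsed. It meets $F$ exactly in $\Sigma\times0$ and $G$ exactly in $\Sigma\times1$, and the rest of its boundary lies in $\partial M$. The components of $\delta$ are its *corners*. We use four standard results.

**(P1)** Suppose two transverse orientable incompressible surfaces, possibly disconnected, intersect but can be isotoped apart. Then there is a product region between them. This is [Sa, Proposition 4.8(2)], extending [Wa, Proposition 5.4]; see also [Ba, §2].

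**(P2)** Disjoint isotopic connected orientable incompressible surfaces cobound a product. Any incompressible surface lying between them is isotopic there to a union of levels [Wa, Lemma 5.3 and Proposition 3.1]. The case with boundary follows by doubling.

**(P3)** Let $\Sigma$ be a compact surface other than $S^2$ or $\mathbb{RP}^2$. A smooth finite group action on $\Sigma\times I$ preserving $\Sigma\times\partial I$ is conjugate to one preserving the product structure [MS, Theorem 8.1]. If the action is free, the quotient is therefore an $I$-bundle. It is a product if the two ends are not interchanged.

**(P4)** On an $I$-bundle over a surface with $\chi<0$, any two $I$-bundle structures with the same $\partial I$-bundle are isotopic [Jo, Corollary 5.9]. In particular, their zero sections are isotopic.

### 2.3 Normal surfaces

Fix a finite (non-ideal) triangulation of $M$ with $t$ tetrahedra. A normal surface $F$ has coordinates $\vec F\in\mathbb Z^{7t}$ lying in the cone of nonnegative solutions of the matching equations. A nonzero face $C$ of this cone is *admissible* if it uses at most one quadrilateral type in each tetrahedron. In that case, every nonzero integer point of $C$ is a normal surface. We say $C$ *carries* $F$ if $\vec F\in C$, and then $C$ also carries each component of $F$. We write $C^\circ$ for the relative interior.

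The *weight* $\operatorname{wt}(F)$ is the number of points of $F$ on the 1-skeleton. Weight and Euler characteristic are linear in $\vec F$.

An *lw-surface* is an orientable incompressible normal surface of least weight in its isotopy class. Every orientable incompressible surface is isotopic to one. An admissible face $C$ is a *complete lw-face* if every orientable surface $F$ it carries is an lw-surface, and it also carries every lw-surface isotopic to $F$. For such a face, define:

- $V_C$, the linear span of $C$;
- $W_C$, the span of all $\vec F-\vec G$ with $F\simeq G$ orientable and carried by $C$;
- $\pi_C\colon V_C\to V_C/W_C$, the projection, and $K_C=\pi_C(C^\circ)$.

Both $\operatorname{wt}$ and $\chi$ descend to $V_C/W_C$, and $K_C$ is an open cone there. An orientable surface $F$ *belongs to* $C$ if it is carried by $C$ and $\pi_C(\vec F)\in K_C$. In the language of [DGR], this says that $F$ is carried by $\operatorname{dep}(C)$.

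The next theorem is due to Tollefson [To], in the form given by [DGR, Theorems 3.3, 3.5, 3.8 and Corollary 3.7]. It allows surfaces with boundary, and it does not require $M$ to be atoroidal or acylindrical.

**Theorem 2.1.**

*(a) An orientable normal surface is an lw-surface if and only if each of its components is.*

*(b) Each lw-surface belongs to exactly one complete lw-face, which depends only on the smallest face carrying the surface.*

*(c) Two lw-surfaces are isotopic if and only if they belong to the same $C$ and have the same image under $\pi_C$.*

### 2.4 Cones and quasi-polynomials

**Lemma 2.2.** *Suppose every member of a conical set has $\chi<0$, and only finitely many members have any given $\chi$. Then the number with $\chi=-n$ is a quasi-polynomial for all $n\ge1$. If the set is nonempty, the number with $\chi\ge-n$ is asymptotic to $cn^d$, where $c>0$ and $d=\max\dim K_i$.*

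*Proof.* We have $\chi_i\le0$ on $\overline{K_i}$. If $\chi_i$ vanished at a nonzero point of $\overline{K_i}$, it would vanish at a nonzero lattice point $v\in\overline{K_i}$. Then for $y\in K_i\cap\Lambda_i$, the points $y+kv$ with $k\geq0$ would contradict finiteness.

Hence $P_i=\overline{K_i}\cap\{\chi_i=-1\}$ is a rational polytope. We are counting lattice points in the relative interior of $nP_i$. By Ehrhart–Macdonald reciprocity [St, §4.6], for every $n\ge1$ their number is $(-1)^{\dim P_i}E_i(-n)$, where $E_i$ is the Ehrhart quasi-polynomial of $P_i$.

The last claim follows by counting lattice points in dilates of the bounded sets $K_i\cap\{\chi_i\ge-1\}$. ∎

## 3. Isotopy classes of even surfaces

Let $C$ be a complete lw-face. An integer point of $V_C$ assigns an integer weight to each edge of the triangulation, and these weights form a cocycle mod 2. This defines a homomorphism
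$$V_C\cap\mathbb Z^{7t}\to H^1(M;\mathbb F_2)$$
sending $\vec F$ to $[F]$. Let $V_C^{\rm ev}$ be its kernel. Then $\Lambda_C=\pi_C(V_C^{\rm ev})$ is a full-rank lattice in $V_C/W_C$.

The lattice points of a cone need not project onto all the lattice points of its image. The main result of this section is that here they do.

**Theorem 3.1.** *The maps $F\mapsto\pi_C(\vec F)$ give a bijection from the isotopy classes of even incompressible surfaces in $M$ to $\bigsqcup_C(K_C\cap\Lambda_C)$, where $C$ runs over the complete lw-faces.*

*Proof.* By Theorem 2.1 the map is well defined and injective. To prove it is onto, let $y\in K_C\cap\Lambda_C$. Choose $v\in V_C^{\rm ev}$ and a rational point $x\in C^\circ$ that both project to $y$. For a large and sufficiently divisible integer $m$, both $mx$ and $mx+v$ lie in $C^\circ\cap V_C^{\rm ev}$. They are the coordinates of even lw-surfaces $G$ and $G'$ with images $my$ and $(m+1)y$. By Theorem 2.1(c),
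$$(m+1)G\simeq mG'.$$

For each isotopy class $S$ of connected surfaces, let $a_S$ and $a'_S$ be the numbers of components of $G$ and $G'$ in that class. Then $(m+1)a_S=ma'_S$. So there are integers $c_S$ with $a_S=mc_S$ and $a'_S=(m+1)c_S$.

Form $J$ by selecting $c_S$ components of $G$ from each class $S$. Isotopic components have the same image under $\pi_C$, so $\pi_C(\vec G)=m\,\pi_C(\vec J)$. Thus $J$ belongs to $C$ and has image $y$. Finally, $m[J]=[G]=0$ and $(m+1)[J]=[G']=0$, so $J$ is even. ∎

### 3.1 Boundary conditions

We next check that the conditions defining $\mathcal E(M,R)$ select whole cones.

**Lemma 3.2.** *Let $C$ be a complete lw-face and $T$ a component of $\partial M$.*

*(a) Either every surface belonging to $C$ meets $T$, or no surface carried by $C$ meets $T$.*

*(b) In the second case, if $C$ carries a surface parallel to $T$, then every surface belonging to $C$ has a component parallel to $T$.*

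*Consequently, if one surface belonging to $C$ lies in $\mathcal E(M,R)$, then all of them do.*

*Proof.* By Theorem 2.1(c), each surface belonging to $C$ has a multiple isotopic to an even surface carried by $C^\circ$. So it suffices to treat surfaces of the latter kind.

The number of intersections with the edges in $T$ is a nonnegative linear function on $C$. It is either identically zero or positive on $C^\circ$, which proves (a).

For (b), let $C$ carry a surface $P$ parallel to $T$, and let $F$ be even and carried by $C^\circ$. After replacing $F$ by a multiple, we have $\vec F=\vec G+\vec P$ for a surface $G$ carried by $C$. Since $F$ and $P$ are even, $G$ is even, and so it is an lw-surface.

As $G$ misses $T$, we can form the disjoint union of $G$ with a nearby parallel copy of $T$. Isotope this union to an lw-surface $G'\sqcup P'$, with $G'\simeq G$ and $P'\simeq P$. Both $G'$ and $P'$ are lw-surfaces by Theorem 2.1(a), so $C$ carries them by completeness. Therefore $\pi_C(\vec G'+\vec P')=\pi_C(\vec F)$, and $F\simeq G'\sqcup P'$. This proves (b).

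For the last claim, suppose a surface belonging to $C$ has a component parallel to $T$. Then the surface misses $T$, since any component meeting $T$ would lie in a collar of $T$ and be $\partial$-parallel [Wa, Corollary 3.2]. So (b) applies, and every surface belonging to $C$ is inessential. The condition $\partial F\subset R$ is handled by (a). ∎

**Corollary 3.3.** *For $(M,R)$ as in Theorem 1.1, the even members of $\mathcal E(M,R)$ form a conical set. Only finitely many of them have any given Euler characteristic.*

*Proof.* The first claim follows from Theorem 3.1 and Lemma 3.2.

For finiteness, first suppose $R=\emptyset$, and let $C$ be one of the relevant faces. By Lemma 3.2, it carries only closed surfaces, and none of them is parallel to a boundary component. Every orientable surface it carries is therefore essential and has $\chi<0$. So $\chi<0$ on each extreme ray of $C$, and the level sets of $\chi$ in $C$ are compact.

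If $R\neq\emptyset$, then $M$ is atoroidal and acylindrical. By Haken's finiteness theorem (see [Oe2] or [Ma, §6.3]), it has only finitely many isotopy classes of connected orientable essential surfaces with $\chi\ge-n$. Each class has finitely many lw-representatives. An essential lw-surface with $\chi=-n$ is a sum of at most $n$ of these representatives, by Theorem 2.1(a). ∎

## 4. Least-weight surfaces in finite covers

Let $p\colon\widehat M\to M$ be a finite regular cover with deck group $\Gamma$. Give $\widehat M$ the lifted triangulation, and write $\widehat F=p^{-1}(F)$. The goal of this section is:

**Theorem 4.1.** *If $H$ is an lw-surface in $M$, then $\widehat H$ is an lw-surface in $\widehat M$.*

This is a normal surface counterpart of the behavior of two-sided least-area surfaces under finite covers, due to Freedman, Hass and Scott [FHS]. The idea of combining the translates of a competitor also comes from there. We need the following consequence of (P1)–(P3).

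**Lemma 4.2.** *Let $S$ and $S'$ be connected orientable incompressible surfaces in $M$. Suppose that $\widehat{S'}$ can be isotoped off $\widehat S$, and that some component of $\widehat{S'}$ is isotopic to a component of $\widehat S$. Then $S\simeq S'$.*

*Proof.* We first show that, when $S$ and $S'$ are transverse, any product region $Y$ between $\widehat S$ and $\widehat{S'}$ projects to a product region between $S$ and $S'$.

Choose transverse orientations of $S$ and $S'$ and lift them. The region $Y$ is the closure of a component of the complement of $\widehat S\cup\widehat{S'}$, and it has one face on each surface. Since $\Gamma$ preserves the transverse orientations, all translates of $Y$ lie on the same side of $\widehat S$ and on the same side of $\widehat{S'}$. Distinct translates therefore cannot touch along a face or a corner, so they are disjoint.

The stabilizer of $Y$ acts freely and preserves each face. Applying (P3), after shaving off an invariant neighborhood of the corners, shows that $p(Y)$ is a product region.

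Now isotope $S'$ to minimize the number of components of $S\cap S'$. Suppose the intersection is nonempty. Then (P1) gives a product region $Y$ between $\widehat S$ and $\widehat{S'}$. It has a corner, because every component of $\widehat S$ meets $\widehat{S'}$. Pushing $S'$ across $p(Y)$ reduces the intersection, a contradiction. So $S$ and $S'$ are disjoint.

By (P2), some component of $\widehat S$ and some component of $\widehat{S'}$ cobound a product, and any other components inside it are levels. Among these levels there are two consecutive ones with one in $\widehat S$ and the other in $\widehat{S'}$. The product region between them projects to a product between $S$ and $S'$. ∎

*Proof of Theorem 4.1.* By Theorem 2.1(a), we may assume $H$ is connected. Put $d=|\Gamma|$. Let $G$ be an lw-surface isotopic to $\widehat H$, belonging to the complete lw-face $\widehat C$.

Each translate $\gamma G$ is an lw-surface isotopic to $\widehat H$. So it belongs to $\widehat C$ and has the same image as $G$. The sum of the coordinate vectors of all the $\gamma G$ is admissible and $\Gamma$-invariant. It is therefore the lift of the coordinate vector of a normal surface $J_0\subset M$.

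Let $J=2J_0$, which is orientable. Then $\widehat J$ belongs to $\widehat C$, and its image is $2d$ times that of $G$. Hence
$$\widehat J\simeq 2d\,\widehat H\qquad\text{and}\qquad d\operatorname{wt}(J)=\operatorname{wt}(\widehat J)=2d\operatorname{wt}(G).$$

In particular $J$ is incompressible, and Lemma 4.2 shows that each of its components is isotopic to $H$. Counting components in $\widehat M$ shows that $J$ has exactly $2d$ components. Since $H$ has least weight, $\operatorname{wt}(J)\ge2d\operatorname{wt}(H)$. Therefore
$$\operatorname{wt}(G)\ge d\operatorname{wt}(H)=\operatorname{wt}(\widehat H).\qquad∎$$

## 5. Surface counts are quasi-polynomial

Fix $(M,R)$ as in Theorem 1.1. A *half* of an even surface $H$ is a surface $F$ with $2F\simeq H$.

Call an orientable surface *semi-fibered* if all its regions are $I$-bundles and at least one of them is twisted. Such a surface has the form $kS$, where $S$ is a connected *semi-fiber* dividing $M$ into two twisted $I$-bundles. It is even, and it meets every component of $\partial M$.

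Let $\mathcal D\subset\mathcal E(M,R)$ be the set of even classes that have a half. Let $\mathcal F\subset\mathcal E(M,R)$ be the set of semi-fibered classes. This section establishes the following three statements.

**Lemma 5.1.** *Up to isotopy, each member of $\mathcal F$ has exactly two halves, and each other member of $\mathcal D$ has exactly one.*

**Theorem 5.2.** *The set $\mathcal D$ is conical.*

**Theorem 5.3.** *The set $\mathcal F$ is conical.*

We first deduce the main results from them.

*Proof of Theorems 1.1 and 1.2.* A surface $F$ lies in $\mathcal E(M,R)$ exactly when $2F$ does. By Lemma 5.1, doubling gives a bijection from $\mathcal E(M,R)$ to the abstract disjoint union $\mathcal D\sqcup\mathcal F$, and this bijection multiplies $\chi$ by 2. So Theorems 5.2 and 5.3 give Theorem 1.2.

By Corollary 3.3 and Lemma 5.1, only finitely many members of $\mathcal E(M,R)$ have any given $\chi$. Lemma 2.2 now shows that $b_{M,R}(n)$ is a quasi-polynomial for all $n\geq1$.

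The generating function of a quasi-polynomial, summed from $n=0$, has cyclotomic denominator and a numerator of strictly smaller degree [St, §4.4]. Removing the constant term gives $\deg P\le\deg Q$. ∎

*Proof of Corollary 1.3.* The asymptotic in (a) comes from Lemma 2.2. The bounds for orientable surfaces follow because doubling is at most two-to-one and always produces an orientable surface.

Under the hypothesis of (b), every closed connected orientable surface separates. So a closed surface is orientable exactly when it is even, and Corollary 3.3 and Lemma 2.2 apply. ∎

### 5.1 Halves of an even surface

*Proof of Lemma 5.1.* Let $U$ and $U'$ be the color classes of an even surface $H\in\mathcal E(M,R)$. An isotopy from $2F$ to $H$ carries $N(F)$ onto $U$ or $U'$. Conversely, if a color class is an $I$-bundle, its zero section is a half. By (P4), each color class that is an $I$-bundle gives exactly one isotopy class of halves.

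It remains to treat the case where both $U$ and $U'$ are $I$-bundles. Each region is then adjacent to one or two components of $H$, so the regions form a cycle or a chain.

In a cycle, all the regions are products. Then $M$ fibers over the circle, and the two halves consist of the same number of fibers. They are isotopic.

In a chain, the two end regions are twisted and $H$ is semi-fibered. An end region contains a loop that meets its own zero section once and misses all the other zero sections. The two halves therefore have different classes in $H^1(M;\mathbb F_2)$, so they are not isotopic. ∎

### 5.2 Recognizing doubles in a cover

Now take $p\colon\widehat M\to M$ to be the cover associated with $\pi_1M\to H_1(M;\mathbb F_2)$. The map $p^*$ is zero on $H^1(M;\mathbb F_2)$, so the preimage of every surface is even.

**Lemma 5.4.** *An even surface $H\in\mathcal E(M,R)$ has a half if and only if $\widehat H\simeq2G$ for some even surface $G\subset\widehat M$.*

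*Proof.* If $H\simeq2F$, take $G=\widehat F$.

Conversely, suppose $\widehat H\simeq2G$ with $G$ even, and hence two-sided. Then one color class of $\widehat H$ is a union of products. The color classes of $\widehat H$ are the preimages of those of $H$. By (P3), one color class of $H$ is an $I$-bundle, and its zero section is a half. ∎

*Proof of Theorem 5.2.* Let $C$ be a complete lw-face whose surfaces lie in $\mathcal E(M,R)$ in the sense of Lemma 3.2. We will find a finite-index sublattice $\Lambda_C'\subset\Lambda_C$ such that the members of $\mathcal D$ belonging to $C$ correspond to $K_C\cap\Lambda'_C$.

Lifting normal coordinates is a linear map $p^*$. All points of $C^\circ$ have the same set of nonzero coordinates, so $p^*(C^\circ)$ lies in the interior of a single face. By Theorems 4.1 and 2.1(b), the lifts of all orientable surfaces carried by $C^\circ$ belong to one complete lw-face $\widehat C$ of $\widehat M$.

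It follows that $p^*(C)\subset\widehat C$. Since isotopies lift, we also have $p^*(W_C)\subset W_{\widehat C}$. So $p^*$ induces a rational linear map
$$\lambda\colon V_C/W_C\longrightarrow V_{\widehat C}/W_{\widehat C}.$$

Each rational point of $K_C$ has a multiple that is the image of an orientable surface carried by $C^\circ$. Hence $\lambda$ sends the rational points of $K_C$ into $K_{\widehat C}$. So if $H$ belongs to $C$ and has image $y$, then $\widehat H$ belongs to $\widehat C$ and has image $\lambda(y)$.

Now apply Theorem 3.1 to $\widehat M$. It shows that $\widehat H\simeq2G$ for some even $G$ exactly when $\lambda(y)\in2\Lambda_{\widehat C}$. By Lemma 5.4, the required sublattice is
$$\Lambda_C'=\{y\in\Lambda_C:\lambda(y)\in2\Lambda_{\widehat C}\}.\qquad∎$$

### 5.3 Semi-fibers

*Proof of Theorem 5.3.* We may assume $R=\partial M$, since otherwise $\mathcal F$ is empty.

For each of the finitely many connected double covers $M'\to M$, with deck involution $\tau$, set
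$$A(M')=\{\phi\in H^1(M';\mathbb Z):\tau^*\phi=-\phi\}.$$
Call $\phi\in H^1(M';\mathbb Z)$ *fibered* if it is the class of a fibration over the circle whose fiber has $\chi<0$. We use the following results of Thurston [Th, Theorems 3–5]:

- the fibered classes are the lattice points in finitely many disjoint open cones;
- the Euler characteristic of the fiber is linear on each cone;
- cohomologous fibrations have isotopic fibers.

Negation permutes these cones without fixing any. Choose one cone from each opposite pair and intersect it with $A(M')\otimes\mathbb R$. It now suffices to give a $\chi$-preserving bijection from $\mathcal F$ to the set of pairs $(M',\pm\phi)$ with $\phi\in A(M')$ fibered.

For a semi-fiber $S$, the subgroup $\pi_1S$ is normal in $\pi_1M$, and the quotient is the infinite dihedral group $D_\infty$. The unique infinite cyclic subgroup of index two in $D_\infty$ determines a double cover $M'$. This cover fibers over the circle, and the preimage of $S$ consists of two fibers, each homeomorphic to $S$.

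The class $\pm\phi_S$ of this fibration is primitive, has kernel $\pi_1S$, and lies in $A(M')$. Send $kS$ to $(M',\pm k\phi_S)$. This assignment preserves $\chi$.

*Injectivity.* Suppose $S$ and $S'$ give the same pair $(M',\pm\phi)$. Their preimages in $M'$ each consist of two fibers of cohomologous fibrations. So Lemma 4.2, applied to the cover $M'$, gives $S\simeq S'$.

*Surjectivity.* Let $\phi\in A(M')$ be primitive and fibered, and put $N=\ker\phi$. Then $N$ is finitely generated and not cyclic. Because $\tau^*\phi=-\phi$, the subgroup $N$ is normal in $\pi_1M$, with quotient $D_\infty$.

By a theorem of Hempel and Jaco [He, Theorem 11.1], $N$ has finite index in the fundamental group of a fiber or semi-fiber $S$ of $M$. The image of $\pi_1S$ in $D_\infty$ is then a finite normal subgroup, so it is trivial. Thus $\pi_1S=N$. Since the quotient is $D_\infty$ rather than $\mathbb Z$, the surface $S$ is a semi-fiber, and it gives the pair $(M',\pm\phi)$. ∎

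## 6. An example where the orientable count is not rational

We now prove Theorem 1.4. The manifold is a book of $I$-bundles in the sense of [ACS]. As in [AHT], we encode its surfaces by partial isometries of an interval of integers.

### 6.1 The manifold and its surfaces

Let $P_0$ be a four-holed sphere and let $P_1,P_2,P_3$ be one-holed tori. The *pages* are the products $P_j\times I$.

Let $\Delta_3$ and $\Delta_4$ be disks with three and four disjoint arcs marked on their boundaries. We call the marked arcs *sides* and the complementary arcs *gaps*. The *bindings* are $\Delta_3\times S^1$ and $\Delta_4\times S^1$.

Glue each of the seven annuli in the sets $\partial P_j\times I$ to an annulus $(\text{side})\times S^1$, matching $I$ with the side, as follows.

- The sides of $\Delta_3$ receive $P_0,P_0,P_1$. The $I$-directions on the two $P_0$ sides run the same way around $\partial\Delta_3$.
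- The sides of $\Delta_4$ receive $P_0,P_2,P_0,P_3$ in cyclic order. The $I$-directions on both $P_0$ sides point from $P_2$ towards $P_3$.

Choose the directions of the circles so that the resulting manifold $X$ is orientable. It is irreducible, being a union of handlebodies along incompressible annuli. Its boundary is connected and has $\chi=-10$.

A *pattern* is a system of disjoint arcs in $\Delta_3\sqcup\Delta_4$, up to isotopy preserving the sides, such that each arc joins two different sides and the four $P_0$ sides contain equally many endpoints. A pattern determines a closed surface. It consists of an annulus $\alpha\times S^1$ for each arc $\alpha$, together with the matching number of levels in each page.

**Lemma 6.1.** *The surface of any pattern is $\pi_1$-injective. Each closed orientable incompressible surface in $X$ is isotopic to the surface of exactly one pattern.*

*Proof.* Let $F$ be the surface of a pattern. In the universal cover $\widetilde X$, the lifts of pages and bindings are joined along strips, and their adjacency graph is a tree.

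The preimage $\widetilde F$ meets these pieces in simply connected sheets. Each sheet meets each strip in at most one line. So the adjacency graph of the sheets in one component of $\widetilde F$ maps to the tree locally injectively, and hence injectively. Each component of $\widetilde F$ is therefore simply connected and meets each piece in at most one sheet. In particular, $F$ is $\pi_1$-injective.

Fix a lift of a binding and two of its gaps. The number of arcs of the pattern separating these gaps equals the number of components of $\widetilde F$ separating the corresponding components of $\partial\widetilde X$. This number is an isotopy invariant. Such numbers, taken over all pairs of gaps, determine an arc system in $\Delta_3$ or $\Delta_4$. This proves uniqueness.

For existence, isotope an orientable incompressible surface to meet the seven annuli in as few curves as possible. The curves are then cores of the annuli, and the pieces of the surface are incompressible. No piece is closed, because pages and bindings are handlebodies. By minimality, no piece is an annulus parallel into a gluing annulus.

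The pieces in a page are therefore levels [Wa, Proposition 3.1]. The pieces in a binding are annuli $\alpha\times S^1$ with $\alpha$ joining different sides. ∎

A parallel copy of $\partial X$ comes from a pattern, so $X$ is $\partial$-irreducible. Every nonempty pattern has $\chi<0$, so $X$ is atoroidal.

### 6.2 Which patterns are orientable

Number the levels in $P_0\times I$ by $1,\dots,m$.

In $\Delta_3$, let $w$ arcs join the two $P_0$ sides, where $0\le w\le m$. They join level $i$ to level $m+1-i$ for $i\le w$, reversing the $I$-direction. We call these joins *reflections*.

In $\Delta_4$, let $\ell$ arcs join the two $P_0$ sides, and let $z$ arcs join $P_2$ to $P_3$. Let $a$ and $b$ be the numbers of arcs running to $P_2$ from the two $P_0$ sides. The constraints are
$$\ell z=0,\qquad 0\le a,b\le m-\ell.$$
The $\ell$ arcs join level $a+j$ to level $b+j$ for $1\le j\le\ell$, preserving the $I$-direction. We call these joins *translations*.

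A pattern is thus a pair $(\sigma,w)$ with $\sigma=(m,a,b,\ell,z)$. There are $2(m-w)$ levels of $P_1$, and $2(m-\ell)+2z$ levels of $P_2$ and $P_3$ together. Hence
$$-\chi/2=e(\sigma)-w,\qquad\text{where } e(\sigma)=3m-\ell+z.$$

Put $y=|a-b|$. If $\ell y=0$, the translations join no two distinct levels. Otherwise set
$$r=\min(a,b),\qquad r'=m-\ell-\max(a,b).$$
The orbits of the translations are then the residue classes mod $y$ in $[r+1,\,m-r']$, together with the single points outside this interval.

Let $w_0(\sigma)$ be the least $i\in[1,m]$ such that $i$ and $m+1-i$ lie in the same orbit. If there is no such $i$, set $w_0(\sigma)=m+1$.

**Lemma 6.2.** *The surface of $(\sigma,w)$ is orientable if and only if $w<w_0(\sigma)$.*

*Proof.* Each level of $P_1$, $P_2$ or $P_3$ has a single boundary circle, so these levels do not affect two-sidedness. The surface is therefore orientable exactly when the orbits can be given signs so that every reflection joins opposite signs. This is impossible if $w\ge w_0$.

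Suppose $w<w_0$. Form the simple graph on the orbits whose edges come from reflections. It has no loops. A single point outside the interval has at most one neighbor. A residue class $c$ is adjacent to no residue class other than $m+1-c$. So the graph is a forest, and the signs can be chosen. ∎

### 6.3 The generating function

*Proof of Theorem 1.4.* Let $B(q)=\sum q^{-\chi(F)/2}$, summed over the isotopy classes of closed orientable essential surfaces in $X$.

A closed orientable incompressible surface decomposes uniquely as an essential or empty surface together with parallel copies of $\partial X$. Lemmas 6.1 and 6.2 therefore give
$$\frac{1+B(q)}{1-q^5}=\sum_\sigma\sum_{w=0}^{w_0(\sigma)-1}q^{e(\sigma)-w}=\frac q{1-q}\sum_\sigma\left(q^{e(\sigma)-w_0(\sigma)}-q^{e(\sigma)}\right).$$

Write $\equiv$ for equality modulo rational functions. Recall that a sum of $q^{f}$ over lattice points is rational if the points are cut out by finitely many rational linear and congruence conditions and $f$ is affine, proper and bounded below [St, Chapter 4]. In particular $\sum_\sigma q^{e(\sigma)}\equiv0$. It suffices to show that
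$$\Theta=\sum_\sigma q^{e(\sigma)-w_0(\sigma)}$$
is not rational.

When $\ell y\ne0$, put $\mu=\max(r,r')$ and $u=m-2\mu$. If $i$ and $m+1-i$ are distinct and lie in one orbit, then both lie in $[\mu+1,\,\mu+u]$ and their difference is a nonzero multiple of $y$. This requires
$$u>y\ge1,\qquad u\text{ and }y\text{ not both even}.\tag{6.1}$$
For all other $\sigma$, we have $w_0=(m+1)/2$ if $m$ is odd and $w_0=m+1$ if $m$ is even. These $\sigma$ contribute a rational function to $\Theta$.

The remaining $\sigma$ have $z=0$. They are freely parametrized by $r,r'\ge0$, the sign of $a-b$, and a pair $(u,y)$ satisfying (6.1). Indeed, $\ell=u+|r-r'|-y$ is automatically positive.

For these $\sigma$ we have $w_0=\mu+i$, where $i$ is the least positive integer with $y\mid u+1-2i$. Since $\ell=m-r-r'-y$,
$$e-w_0=(r+r'+3\mu)+(2u+y-i).$$
Therefore
$$\Theta\equiv2\Big(\sum_{r,r'\geq 0}q^{r+r'+3\max(r,r')}\Big)\Psi,\qquad\text{where }\Psi=\sum_{(u,y)}q^{2u+y-i}.$$
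The factor in parentheses is a nonzero rational function.

Set $h(y)=y$ for odd $y$ and $h(y)=y/2$ for even $y$. Each pair $(u,y)$ in (6.1) can be written uniquely as
$$u=2i-1+ky,\qquad1\le i\le h(y),\quad k\ge0.$$
Every choice of $y$, $i$ and $k\ge1$ occurs. The terms with $k=0$ are those with $y$ odd and $2i-1>y$, and they sum to a rational function.

The exponent in $\Psi$ equals $3i-2+(2k+1)y$. Summing over $i$ gives
$$\Psi\equiv\frac q{1-q^3}\,L(q),\qquad L(q)=\sum_{k,y\ge1}\left(q^{(2k+1)y}-q^{(2k+1)y+3h(y)}\right).$$

The negative terms of $L$ have exponent $(2k+4)y$ when $y$ is odd, and $(4k+5)(y/2)$ when $y$ is even. So the coefficient $c_N$ of $q^N$ in $L$ is at most twice the number of divisors of $N$ in absolute value. In particular $c_N=o(N)$.

Now take $N=9^j$. There are $2j$ positive terms, from $2k+1=3,3^2,\dots,3^{2j}$. There are $j$ negative terms, from $4k+5=9,9^2,\dots,9^j$. Thus $c_{9^j}=j$, and the coefficients are unbounded.

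A rational power series with coefficients $o(N)$ has no poles in the open unit disk and only simple poles on the unit circle. Its coefficients are then bounded. Hence $L$ is not rational, and neither is $B$. ∎

### 6.4 The acylindrical case

The argument above depends on knowing every closed orientable incompressible surface in $X$. Capping off $\partial X$ to remove the essential annuli may create new surfaces, and we have no control over them. Whether the orientable count can fail to be rational in a finite-volume hyperbolic 3-manifold remains open. By Corollary 1.3(b), a closed example must have positive first Betti number.
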